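\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\def\Ind#1{1_{\{#1\}}}
\def\e{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\theoremstyle{remark}
\newtheorem{rmrk}{Remark}

\title[A sharp comparison inequality]{A sharp comparison inequality for sums
of independent random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find the exact loss in scale that occurs when the tail of a sum of
independent Banach-valued random variables is bounded by the tail of an
identically distributed sum. Let $S_n$ be a sum of $n$ independent terms,
and let $\tilde S_n$ be a sum of $n$ independent terms each having the
average of their laws. Montgomery-Smith and Pruss proved that
$P(\|S_n\|\ge\lambda)\le cP(\|\tilde S_n\|\ge\lambda/c)$ for an unspecified
absolute constant $c$. We prove that
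$P(\|S_n\|\ge\lambda)\le CP(\|\tilde S_n\|\ge\frac{e-1}{e+1}\lambda)$ with
$C$ absolute, and that no number larger than $\frac{e-1}{e+1}$ has this
property. For symmetric terms the optimal number is $1-1/e$. We also show
that $S_n$ can be written exactly as $T_1+T_2-T_3$, where each $T_j$ is
distributed as $\tilde S_n$. Hence the original inequality holds with $c=3$,
even in normed abelian groups, where $3$ is best possible.
\end{abstract}

\maketitle

Let $X_1,\dots,X_n$ be independent random variables in a separable real
Banach space, with laws $\mu_1,\dots,\mu_n$. In the terminology of
\cite{Pruss:Riemann}, they {\em regularly cover}\/ any random variable with law
$$
        \mu=\frac1n(\mu_1+\dots+\mu_n).
$$
Throughout, $\tilde X_1,\dots,\tilde X_n$ are independent with common law
$\mu$, and
$$
        S_n=X_1+\dots+X_n,\qquad \tilde S_n=\tilde X_1+\dots+\tilde X_n.
$$
One can produce the $\tilde X_k$ by drawing $n$ indices from
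$[n]=\{1,\dots,n\}$ uniformly with replacement and then sampling
independently from the laws with those indices. All our arguments use this
description.

Montgomery-Smith and Pruss \cite[Theorem~1]{MSP} showed that
\begin{equation}\label{eq:MSP}
        P(\|S_n\|\ge\lambda)\le cP(\|\tilde S_n\|\ge\lambda/c)
\end{equation}
for all $\lambda\ge0$, with an unspecified absolute constant $c$. When the
tails decay rapidly, the constant that matters is the one dividing the level
$\lambda$. Our first result determines its best value.

\begin{thm}\label{th:sharp}
There is an absolute constant $C<\infty$ such that, for all $\lambda\ge0$,
\begin{equation}\label{eq:sharp}
        P(\|S_n\|\ge\lambda)\le
        CP\Bigl(\|\tilde S_n\|\ge\frac{e-1}{e+1}\,\lambda\Bigr).
\end{equation}
If the $X_i$ are symmetric, then
\begin{equation}\label{eq:sharp-sym}
        P(\|S_n\|\ge\lambda)\le
        CP\Bigl(\|\tilde S_n\|\ge\frac{e-1}{e}\,\lambda\Bigr).
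\end{equation}
If the fraction in either inequality is replaced by a larger number, then
that inequality is false for every absolute constant $C$.
\end{thm}

Our second result derives \eqref{eq:MSP}, with a small constant, from an
identity. By a {\em copy}\/ of a random variable or sequence we mean one
with the same law. Different copies need not be independent.

\begin{thm}\label{th:three}
On a suitable probability space one can define $X_1,\dots,X_n$, a uniform
random permutation $\pi$ of $[n]$ independent of them, and three copies
$(U_k)$, $(V_k)$, $(W_k)$ of the sequence $(\tilde X_1,\dots,\tilde X_n)$,
so that for each $k$ the pair $(U_k,V_k)$ is a rearrangement of the pair
$(X_{\pi(k)},W_k)$. Consequently,
\begin{equation}\label{eq:identity}
        S_n=\sum_{k=1}^n U_k+\sum_{k=1}^n V_k-\sum_{k=1}^n W_k,
\end{equation}
and for all $\lambda\ge0$,
\begin{equation}\label{eq:three}
        P(\|S_n\|\ge\lambda)\le 3P(\|\tilde S_n\|\ge\lambda/3).
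\end{equation}
If the $X_i$ are symmetric, then also
$P(\|S_n\|\ge\lambda)\le 4P(\|\tilde S_n\|\ge\lambda/2)$.
\end{thm}

\begin{rmrk}
For symmetric variables, Pruss \cite[Proposition~1]{Pruss:noniid} obtained
the bound $8P(\|\tilde S_n\|\ge\lambda/2)$, and the proof of \eqref{eq:MSP}
in \cite{MSP} builds on it. We know of no later improvement of either
result, and we use neither in our proofs. The number $1-1/e$ is familiar
from the Poissonization inequality for expected norms of centered sums
\cite[Chapter~3.5]{vdVW}; see \cite{Borisov} for other comparisons with
Poissonized sums. The conditioning behind that inequality is our starting
point for Theorem~\ref{th:sharp}. The difficulty is to pass from
expectations to tails with no further loss in the level, and with no
centering or integrability. The recent homogenization inequalities of
Kontorovich \cite{Kontorovich} involve the same averaging of laws, but they
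concern divergences and bound the averaged quantity by the original one.
\end{rmrk}

\begin{rmrk}\label{rk:optimal}
Here are the examples that prove the last assertion of
Theorem~\ref{th:sharp}. Put $q=1-1/e$. Let $\omega_1,\dots,\omega_n$ be
independent and uniform on $[n^2]$. In the space of real functions on the
finite set $[n^2]^n$, with the supremum norm, define
$$
        X_i(w)=2\cdot\Ind{w_i=\omega_i}-q .
$$
Then $\|S_n\|=(2-q)n$, the supremum being attained at
$w=(\omega_1,\dots,\omega_n)$. We may take
$$
        \tilde S_n(w)=2\sum_{k=1}^n\Ind{w_{I_k}=\tau_k}-qn,
$$
where the pairs $(I_k,\tau_k)$ are independent and uniform on
$[n]\times[n^2]$. The event $G_n$ that these pairs are distinct has
probability at least $1-1/(2n)$. On $G_n$, for each $w$ and $i$, at most one
$k$ satisfies $(I_k,\tau_k)=(i,w_i)$. The sum of indicators then lies between
$0$ and the number $D$ of distinct values among $I_1,\dots,I_n$, so that
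$$
        \|\tilde S_n\|\le\max(qn,\,2D-qn)\qquad\text{on }G_n.
$$
Now $E[D]/n\to q$, and $\Var D\le n$ because $D$ is a sum of $n$ negatively
correlated indicators. Hence $D/n\to q$ in probability. If $\lambda=(2-q)n$
and $\alpha>q/(2-q)=(e-1)/(e+1)$, we get $P(\|S_n\|\ge\lambda)=1$, whereas
$P(\|\tilde S_n\|\ge\alpha\lambda)\to0$.

For the symmetric case, take independent symmetric signs $r_i$, independent
of the $\omega_i$, and put
$X_i(w,\sigma)=r_i\sigma_i\Ind{w_i=\omega_i}$ on
$[n^2]^n\times\{-1,1\}^n$. Then $\|S_n\|=n$, while $\|\tilde S_n\|\le D$ on
$G_n$. This excludes every fraction larger than $q$ in \eqref{eq:sharp-sym}.
\end{rmrk}

\begin{rmrk}
The proof of \eqref{eq:identity} and \eqref{eq:three} works in any separable
normed abelian group, since it uses only $\|{-x}\|=\|x\|$ and the triangle
inequality. In that setting the level $\lambda/3$ cannot be raised, whatever
the factor in front. Indeed, let $X_i$ be the $i$th unit vector of
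$\mathbb Z^n$, and let $A$ be the set of possible values of $\tilde S_n$
other than $S_n=(1,\dots,1)$. Let $\|x\|$ be the minimum of $3$ and the
least number of elements of $A\cup(-A)$ with sum $x$, the latter being
infinite if there is no such representation. The coordinates of a sum of two
such elements add up to $0$ or $\pm2n$, and $S_n\notin A\cup(-A)$. Thus
$\|S_n\|=3$, but $P(\|\tilde S_n\|>1)=n!/n^n\to0$.

For Banach spaces, the least single constant $c$ that can be used in both
places in \eqref{eq:MSP} satisfies
$$
        2.502<\Bigl(\frac e{e-1}\Bigr)^2\le c\le 3.
$$
For the lower bound, modify the first example of Remark~\ref{rk:optimal} by
taking $X_i(w)=2\cdot\Ind{i\le2,\ w_i=\omega_i}-1/n$. Then $\|S_n\|=3$. On
$G_n$ we have $\|\tilde S_n\|=1$ unless both $1$ and $2$ occur among the
$I_k$, an event whose probability tends to $q^2$. So if $c<3$, then
\eqref{eq:MSP} with $\lambda=3$ forces $cq^2\ge1$. We have not determined
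this least $c$, nor the least $C$ in Theorem~\ref{th:sharp}. The value of
$C$ given by our proof is very large.
\end{rmrk}

\begin{rmrk}
The same thresholds govern moments. Write $\|X\|_r=(E[\|X\|^r])^{1/r}$ for
$r\ge1$, and suppose that all $\|X_i\|_r$ are finite. The copy $Z$ of
$\tilde S_n$ defined in \eqref{eq:Z} below satisfies
$$
        E[Z\mid X_1,\dots,X_n]=pS_n+(1-p)E[\tilde S_n],
$$
where $p=1-(1-1/n)^n\ge1-1/e$. Jensen's inequality therefore gives
$$
        \|S_n\|_r\le\frac{e+1}{e-1}\,\|\tilde S_n\|_r,
$$
and the constant becomes $e/(e-1)$ if $E[S_n]=0$. Both constants are
optimal by Remark~\ref{rk:optimal}, where $\|\tilde S_n\|/n$ is bounded.
They replace the $12$ of \cite[Lemma~2]{MSP} and the $16$ of
\cite[Theorem~2.1]{BK}, respectively.
\end{rmrk}

\begin{rmrk}
Since the coupling in Theorem~\ref{th:three} works term by term, it also
applies to random permutations. Let $(a_{k,i})$ be any $n\times n$ array of
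vectors, and let $I_1,\dots,I_n$ be independent and uniform on $[n]$. Taking
$X_i\equiv i$, we get $a_{k,\pi(k)}=a_{k,U_k}+a_{k,V_k}-a_{k,W_k}$, and so
$$
        P\biggl(\biggl\|\sum_{k=1}^n a_{k,\pi(k)}\biggr\|\ge\lambda\biggr)
        \le 3P\biggl(\biggl\|\sum_{k=1}^n a_{k,I_k}\biggr\|\ge\lambda/3\biggr).
$$
The choice $a_{k,i}=\Ind{k\le m}x_i$ bounds the tail of a sum of $m$ vectors
sampled without replacement by the tail for sampling with replacement. This
is a counterpart for tails of Hoeffding's comparison for convex functions
\cite[Theorem~4]{Hoeffding}. Gittens \cite{Gittens} asked for a bound of
this kind.
\end{rmrk}

The proofs require some notation and four lemmas. Both theorems are trivial
for $n=1$, so from now on $n\ge2$. Given independent indices
$I_1,\dots,I_n$, uniform on $[n]$, put
$$
        \eta_i=\Ind{i\in\{I_1,\dots,I_n\}},\qquad
        \zeta_k=\Ind{I_k\in\{I_1,\dots,I_{k-1}\}}.
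$$
Thus $\eta_i$ records whether $i$ is drawn, and $\zeta_k$ whether the $k$th
draw is a repetition. With $D=\sum_i\eta_i$ and $p=E[\eta_i]=1-(1-1/n)^n$,
we have
\begin{equation}\label{eq:count}
        \sum_{i=1}^n\eta_i+\sum_{k=1}^n\zeta_k=n,
        \qquad 1-\frac1e\le p\le\frac34 .
\end{equation}
We shall split $\tilde S_n$ into first occurrences and repetitions. The
first lemma deals with the former.

\begin{lem}\label{lem:first}
There is an absolute constant $\gamma\in(0,1)$ such that for all real
$y_1,\dots,y_n$,
$$
        P\biggl(\sum_{i=1}^n\eta_iy_i\ge p\sum_{i=1}^n y_i\biggr)\ge\gamma.
$$
\end{lem}

\begin{proof}
We may assume that $\sum_i y_i^2=1$. Put $Q=\sum_i(\eta_i-p)y_i$,
$a=(1-1/n)^n$ and $b=(1-2/n)^n$. Each $\eta_i$ has variance $a-a^2$, and two
distinct ones have covariance $b-a^2\le0$. Hence
$$
        E[Q^2]=a-b-(a^2-b)\Bigl(\sum_i y_i\Bigr)^2
        \ge a-b-n(a^2-b)=\frac{\Var D}{n}.
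$$
The right side is positive for each $n\ge2$, since $D$ is not constant. By
the mean value theorem, $n(a^2-b)$ lies between $(1-2/n)^{n-1}$ and
$(1-1/n)^{2n-2}$, so the right side tends to $e^{-1}-2e^{-2}>0$. Thus
$E[Q^2]\ge v$ for an absolute constant $v>0$.

Next,
$E[\eta_i\mid I_1,\dots,I_k]=1-(1-1/n)^{n-k}\Ind{i\notin\{I_1,\dots,I_k\}}$.
It follows that $Q$ is the sum of the martingale differences
$$
        d_k=\Bigl(1-\frac1n\Bigr)^{n-k}
        \biggl((1-\zeta_k)y_{I_k}
        -\frac1n\sum_{i\notin\{I_1,\dots,I_{k-1}\}}y_i\biggr),
        \qquad 1\le k\le n.
$$
Since $\sum_k(1-\zeta_k)y_{I_k}^2\le1$ and $n^{-1}\sum_i|y_i|\le n^{-1/2}$,
we always have $\sum_k d_k^2\le4$. Burkholder's inequality
$\|\sum_k d_k\|_4\le3\|(\sum_k d_k^2)^{1/2}\|_4$ for martingale differences
\cite{Burkholder} gives $E[Q^4]\le6^4$.

Finally, $E[Q]=0$, so H\"older's inequality and the Cauchy--Schwarz
inequality give
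$$
        (E[Q^2])^3\le(E[|Q|])^2E[Q^4]=4(E[Q^+])^2E[Q^4]
        \le4P(Q>0)E[Q^2]E[Q^4].
$$
We can therefore take $\gamma=v^2/(4\cdot6^4)$.
\end{proof}

The next lemma replaces the use of expectations. It shows that an
identically distributed sum which is very unlikely to be negative either has
no negative terms, with high probability, or has a truncation whose mean is
large compared with its standard deviation.

\begin{lem}\label{lem:trunc}
Let $\e\in(0,1)$ and $B\ge2$, and put
$$
        \delta=\tfrac14\exp\bigl(-B(2+\sqrt{B/\e})^2\bigr).
$$
Let $\xi_1,\dots,\xi_n$ be independent identically distributed real random
variables with $P(\sum_k\xi_k<0)<\delta$ and $nP(\xi_1<0)>\e$. Then there
are $L>0$ and a bounded Borel function $h$ such that the variables
$u_k=h(\xi_k)$ satisfy
\begin{equation}\label{eq:trunc}
        nP(\xi_1<Lu_1)\le\e,\qquad nE[u_1^2]=B,\qquad nE[u_1]\ge B/4.
\end{equation}
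\end{lem}

\begin{proof}
Define $K$ by $-K=\inf\{s:P(\xi_1\le s)\ge\e/n\}$. Then $0<K<\infty$ and
$$
        nP(\xi_1<-K)\le\e\le nP(\xi_1\le-K).
$$
For $L>0$ let
$$
        h_L(s)=\min\bigl(1,\,L^{-1}\max(s,-K)\bigr).
$$
By dominated convergence, $nE[h_L(\xi_1)^2]$ is continuous in $L$ and tends
to $0$ as $L\to\infty$. It is also at least $\e K^2/L^2$. We can thus choose
$L$ so that it equals $B$, and then $K/L\le M$, where $M=\sqrt{B/\e}$. Take
$h=h_L$. Then $-M\le u_k\le1$, and $\xi_k\ge Lu_k$ unless $\xi_k<-K$. This
gives the first two assertions of \eqref{eq:trunc}.

Suppose that $nE[u_1]<B/4$, and consider
$$
        \Pi=\prod_{k=1}^n(1-u_k)^2 .
$$
We have $E[(1-u_1)^2]\ge1+B/(2n)$, so $E[\Pi]\ge1+B/2\ge2$. Moreover,
$$
        \Var\bigl((1-u_1)^2\bigr)\le E\bigl[((1-u_1)^2-1)^2\bigr]
        =E[u_1^2(2-u_1)^2]\le\frac{B(2+M)^2}n .
$$
By independence,
$$
        \frac{E[\Pi^2]}{(E[\Pi])^2}
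        =\biggl(1+\frac{\Var((1-u_1)^2)}{(E[(1-u_1)^2])^2}\biggr)^n
        \le\exp\bigl(B(2+M)^2\bigr).
$$
The Paley--Zygmund inequality now yields
$$
        P(\Pi>1)\ge P\bigl(\Pi>\tfrac12E[\Pi]\bigr)
        \ge\frac{(E[\Pi])^2}{4E[\Pi^2]}\ge\delta .
$$
On the event $\{\Pi>1\}$ no $u_k$ equals $1$, and so
$Lu_k=\max(\xi_k,-K)\ge\xi_k$ for every $k$. On the same event,
$0<1-u_k\le e^{-u_k}$ gives $1<\Pi\le\exp(-2\sum_k u_k)$, and hence
$\sum_k\xi_k\le L\sum_k u_k<0$. Thus $P(\sum_k\xi_k<0)\ge\delta$, contrary
to the hypothesis.
\end{proof}

We can now handle the repetitions. In the following lemma $\xi_k$ may
depend on $I_k$ in any way.

\begin{lem}\label{lem:repeat}
For each $\e\in(0,1)$ there is $\delta>0$, depending only on $\e$, with the
following property. Let $(I_1,\xi_1),\dots,(I_n,\xi_n)$ be independent
identically distributed pairs, with $I_k$ uniform on $[n]$ and $\xi_k$ real.
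If $P(\sum_k\xi_k<0)<\delta$, then
$$
        P\biggl(\sum_{k=1}^n\zeta_k\xi_k<0\biggr)\le2\e .
$$
\end{lem}

\begin{proof}
Let $\delta$ be given by Lemma~\ref{lem:trunc} with $B=512/\e$. If
$nP(\xi_1<0)\le\e$, then all the $\xi_k$ are nonnegative with probability at
least $1-\e$, and we are done. Otherwise take $L$ and $u_k$ from that lemma,
and put $R=\sum_k\zeta_ku_k$. Outside an event of probability at most $\e$
we have $\sum_k\zeta_k\xi_k\ge LR$. It remains to show that $P(R<0)\le\e$.

The conditional probability $P(\zeta_k=1\mid I_k,\xi_k)=1-(1-1/n)^{k-1}$ is
constant, so $\zeta_k$ is independent of $u_k$. By \eqref{eq:count} and
\eqref{eq:trunc},
$$
        E[R]=(1-p)\,nE[u_1]\ge B/16 .
$$
For the variance we use the Efron--Stein inequality
\cite[Theorem~3.1]{BLM}, in the form
$$
        \Var R\le\sum_{k=1}^n E[(R-R_k)^2],
$$
where $R_k$ is any square integrable function of the pairs other than the
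$k$th. Let $R_k$ be the sum of the $u_l$ over the repetitions in the sequence
from which the $k$th pair has been deleted. If $\zeta_k=1$, then
$R-R_k=u_k$. If $\zeta_k=0$ and the index $I_k$ next occurs at time $l$,
then $R-R_k=u_l$. If $I_k$ occurs only once, then $R-R_k=0$. Each $l$ arises
in this way from at most two values of $k$, so
$\sum_k(R-R_k)^2\le2\sum_l u_l^2$ and $\Var R\le2B$. Chebyshev's inequality
gives $P(R<0)\le2B/(B/16)^2=\e$.
\end{proof}

The last lemma is the source of Theorem~\ref{th:three}. Write $\vee$ for
maximum and $\wedge$ for minimum.

\begin{lem}\label{lem:maxmin}
Let $J_1,\dots,J_n$ be independent and uniform on $[n]$, and let $\pi$ be an
independent uniform permutation of $[n]$. Then each of the sequences
$$
        \bigl(\pi(k\vee J_k)\bigr)_{k=1}^n,\qquad
        \bigl(\pi(k\wedge J_k)\bigr)_{k=1}^n,\qquad
        \bigl(\pi(J_k)\bigr)_{k=1}^n
$$
is uniformly distributed on $[n]^n$.
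\end{lem}

\begin{proof}
For the third sequence, condition on $\pi$.

Define the {\em pattern}\/ of $(j_1,\dots,j_n)\in[n]^n$ to be the partition
of $[n]$ in which $k$ and $l$ share a block exactly when $j_k=j_l$. Two
sequences with the same pattern differ by a permutation of the values, so the
law of $(\pi(j_k))_k$ depends only on the pattern of $(j_k)_k$. For the first
sequence it is therefore enough to show that the patterns of $(A_k)$, where
$A_k=k\vee J_k$, and of $(J_k)$ have the same law.

The $A_k$ are independent, $A_k\ge k$, and $P(A_k=j)=1/n$ for each $j>k$.
Reveal them in the order $A_n,A_{n-1},\dots,A_1$. Suppose that
$A_{k+1},\dots,A_n$ have been revealed and take $d$ distinct values. All
these values exceed $k$. Hence $A_k$ equals any specified one of them with
conditional probability $1/n$, and starts a new block with conditional
probability $1-d/n$. The pattern of $J_n,J_{n-1},\dots,J_1$ grows by the same
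rule, which proves the claim.

For the second sequence, reveal the variables $k\wedge J_k$ in increasing
order of $k$. The values seen before step $k$ are all less than $k$, and
$P(k\wedge J_k=j)=1/n$ for $j<k$, so the same argument applies.
\end{proof}

In both remaining proofs we use, as in \cite{MSP}, an array
$(X_{k,i})_{k,i\in[n]}$ in which $X_{k,i}$ has law $\mu_i$. The entries of
this array, the variables $X_i$, the indices $I_k$ and $J_k$, and the
permutation $\pi$ are all independent.

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Optimality was shown in Remark~\ref{rk:optimal}. To prove the inequalities
we condition on the $X_i$ and apply a norming functional, a device used for
decoupling by de la Pe\~na and Montgomery-Smith \cite{dlPMS}. We may assume
that $\lambda>0$. Put $Y_k=X_{k,I_k}$, and for vectors $x=(x_1,\dots,x_n)$
define
\begin{equation}\label{eq:Z}
        Z(x)=\sum_{i=1}^n\eta_ix_i+\sum_{k=1}^n\zeta_kY_k,
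        \qquad Z=Z(X_1,\dots,X_n).
\end{equation}
The pairs $(I_k,Y_k)$ are independent and identically distributed, and
$\sum_k Y_k$ is a copy of $\tilde S_n$. So is $Z$. Indeed,
$Z=\sum_k((1-\zeta_k)X_{I_k}+\zeta_kY_k)$, and given the indices these $n$
terms are distinct members of our independent family, with laws
$\mu_{I_1},\dots,\mu_{I_n}$.

Let $\gamma$ be as in Lemma~\ref{lem:first}, and let $\delta$ be given by
Lemma~\ref{lem:repeat} for $\e=\gamma/4$. Set
$$
        C=\max(1/\delta,\,2/\gamma),\qquad t=\frac p{2-p}\,\lambda .
$$
By \eqref{eq:count} we have $t\ge\frac{e-1}{e+1}\lambda$, so
\eqref{eq:sharp} will follow from
\begin{equation}\label{eq:goal}
        P(\|S_n\|\ge\lambda)\le CP(\|\tilde S_n\|\ge t).
\end{equation}
This is trivial if $P(\|\tilde S_n\|\ge t)\ge\delta$. Assume then that
$P(\|\tilde S_n\|\ge t)<\delta$. We claim that
\begin{equation}\label{eq:claim}
        P(\|Z(x)\|\ge t)\ge\gamma/2
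        \qquad\text{whenever }\|x_1+\dots+x_n\|\ge\lambda .
\end{equation}

Fix such an $x$, and choose a linear functional $f$ of norm one with
$\sum_i f(x_i)\ge\lambda$. Put
$$
        y_i=f(x_i)+t/n,\qquad \xi_k=f(Y_k)+t/n .
$$
By \eqref{eq:count},
\begin{equation}\label{eq:split}
        f(Z(x))+t=\sum_{i=1}^n\eta_iy_i+\sum_{k=1}^n\zeta_k\xi_k .
\end{equation}
Since $p\sum_i y_i\ge p(\lambda+t)=2t$, Lemma~\ref{lem:first} shows that the
first sum on the right is at least $2t$ with probability at least $\gamma$.
Also,
$$
        P\biggl(\sum_{k=1}^n\xi_k<0\biggr)=P(f(\tilde S_n)<-t)
        \le P(\|\tilde S_n\|\ge t)<\delta ,
$$
so by Lemma~\ref{lem:repeat} the second sum in \eqref{eq:split} is negative
with probability at most $\gamma/2$. Hence $f(Z(x))\ge t$ with probability
at least $\gamma/2$, which proves \eqref{eq:claim}.

The functional does not appear in \eqref{eq:claim}, so it need not be chosen
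measurably in $x$. Integrating \eqref{eq:claim} against the law of
$(X_1,\dots,X_n)$, we obtain
$$
        P(\|\tilde S_n\|\ge t)=P(\|Z\|\ge t)
        \ge\frac\gamma2\,P(\|S_n\|\ge\lambda),
$$
and \eqref{eq:goal} follows.

Now let the $X_i$ be symmetric, and take $x$ and $f$ as before, with no
assumption on the tail of $\tilde S_n$. By Lemma~\ref{lem:first}, the event
$\{\sum_i\eta_if(x_i)\ge p\lambda\}$ has probability at least $\gamma$, and
it depends only on the indices. Given the indices, $\sum_k\zeta_kf(Y_k)$ is
symmetric, and so is nonnegative with probability at least $1/2$. Thus
$P(\|Z(x)\|\ge p\lambda)\ge\gamma/2$. Integrating in $x$ and using
$p\ge1-1/e$ gives \eqref{eq:sharp-sym}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:three}]
Put $W_k=X_{k,\pi(J_k)}$ and
$$
        (U_k,V_k)=
        \begin{cases}
        (X_{\pi(k)},\,W_k)&\text{if }J_k\le k,\\
        (W_k,\,X_{\pi(k)})&\text{if }J_k>k.
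        \end{cases}
$$
Condition on $\pi$ and $J_1,\dots,J_n$. The $2n$ variables $X_{\pi(k)}$ and
$W_k$ are then independent. Hence each of $(U_k)$, $(V_k)$ and $(W_k)$ is
conditionally a sequence of independent variables, and the $k$th terms have
laws
$$
        \mu_{\pi(k\vee J_k)},\qquad\mu_{\pi(k\wedge J_k)},\qquad
        \mu_{\pi(J_k)},
$$
respectively. By Lemma~\ref{lem:maxmin}, the unconditional law of each of
the three sequences is
$$
        n^{-n}\sum_{(i_1,\dots,i_n)\in[n]^n}
        \mu_{i_1}\otimes\dots\otimes\mu_{i_n}=\mu^{\otimes n}.
$$
Summing $X_{\pi(k)}=U_k+V_k-W_k$ over $k$ gives \eqref{eq:identity}. If
$\|S_n\|\ge\lambda$, then one of the three sums there has norm at least
$\lambda/3$, and \eqref{eq:three} follows. (The identity
$2X=(X+X')+(X+X'')-(X'+X'')$ for independent copies is used in the same way
in \cite{dlPMS}.)

Finally, suppose that the $X_i$ are symmetric. Write $S_n=T+T'$, where
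$T=\sum_{k:J_k\le k}U_k$ and $T'=\sum_{k:J_k>k}V_k$, and let
$H=\sum_{k:J_k>k}U_k$. Given $\pi$ and the $J_k$, the variable $H$ is
symmetric and independent of $T$. Hence $T+H$ and $T-H$ are both copies of
$\tilde S_n$. As $T$ is their average,
$P(\|T\|\ge\lambda/2)\le2P(\|\tilde S_n\|\ge\lambda/2)$. The same bound holds
for $T'$, and adding the two completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK}
S.~Basu and A.~K. Kuchibhotla, \emph{Maximal inequalities for independent
random vectors}, preprint (2025), arXiv:2504.17885.

\bibitem{Borisov}
I.~Borisov, \emph{Poissonization inequalities for sums of independent random
variables in Banach spaces with applications to empirical processes},
Mathematics \textbf{12} (2024), no.~18, article 2803.

\bibitem{BLM}
S.~Boucheron, G.~Lugosi and P.~Massart, \emph{Concentration inequalities: a
nonasymptotic theory of independence}, Oxford University Press, 2013.

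\bibitem{Burkholder}
D.~L. Burkholder, \emph{Sharp inequalities for martingales and stochastic
integrals}, Ast\'erisque \textbf{157--158} (1988), 75--94.

\bibitem{dlPMS}
V.~H. de la Pe\~na and S.~J. Montgomery-Smith, \emph{Decoupling inequalities
for the tail probabilities of multivariate $U$-statistics}, Ann. Probab.
\textbf{23} (1995), 806--816.

\bibitem{Gittens}
A.~Gittens, \emph{Norms of sums of random vectors sampled without
replacement}, blog post, February 15, 2012,
\texttt{www.cs.rpi.edu/\~{}gittea}.

\bibitem{Hoeffding}
W.~Hoeffding, \emph{Probability inequalities for sums of bounded random
variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{Kontorovich}
A.~Kontorovich, \emph{A local-to-global principle for $f$-divergence
homogenization}, preprint (2026), arXiv:2610.31164.

\bibitem{MSP}
S.~J. Montgomery-Smith and A.~R. Pruss, \emph{A comparison inequality for
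sums of independent random variables}, J. Math. Anal. Appl. \textbf{254}
(2001), 35--42; arXiv:math/9811124.

\bibitem{Pruss:Riemann}
A.~R. Pruss, \emph{Randomly sampled Riemann sums and complete convergence in
the law of large numbers for a case without identical distribution}, Proc.
Amer. Math. Soc. \textbf{124} (1996), 919--929.

\bibitem{Pruss:noniid}
A.~R. Pruss, \emph{Comparisons between tail probabilities of sums of
independent symmetric random variables}, Ann. Inst. H. Poincar\'e Probab.
Statist. \textbf{33} (1997), 651--671.

\bibitem{vdVW}
A.~W. van der Vaart and J.~A. Wellner, \emph{Weak convergence and empirical
processes}, Springer, New York, 1996.

\end{thebibliography}

\end{document}
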